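\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thA}{Theorem 3.2}
\newtheorem*{thB}{Theorem 4.1}
\newtheorem*{thC}{Theorem 4.3}
\newtheorem*{thD}{Theorem 5.3}
\newtheorem*{thE}{Theorem 6.4}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On Word Probabilities in Linear Groups over Commutative Rings.}
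\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of J. D. Dixon asks whether a word which holds in a finite group with probability close enough to $1$ must be a law. For arbitrary finite groups the answer is now known to be negative. In this paper, we show that it is affirmative for every word in linear groups of bounded degree over arbitrary commutative rings, with a gap that does not depend on the ring. We also prove the L\'evai--Pyber conjecture and the strong conciseness conjecture for all profinite groups that are linear over a commutative ring. All three results come from one identity: a sufficiently long product of matrices over a commutative ring is a linear combination of its proper subproducts.
\end{abstract}

\begin{keyword}
word map \sep probability gap \sep coset identity \sep linear group \sep profinite group \sep concise word.
\MSC[2020] 20P05 \sep 20E18 \sep 20F10 \sep 20H25 \sep 15A24
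\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $w=w(x_1,\dots,x_r)$ be a group word. For a finite or compact group $G$, the probability that $w$ holds in $G$, denoted by $P_w(G)$, is the normalized Haar measure of $\{g\in G^r: w(g)=1\}$. J. D. Dixon \cite{Dix} asked whether there is a constant $\varepsilon=\varepsilon(w)>0$ such that every finite group $G$ satisfies
\begin{equation}\label{E1}
\tag{1} P_w(G)=1 \quad\text{or}\quad P_w(G)\le 1-\varepsilon .
\end{equation}

G. A. Miller proved \eqref{E1} for $x^2$ (\cite{Mil}), W. H. Gustafson for $[x,y]$ (\cite{Gus}), and T. J. Laffey for $x^3$ (\cite{Laf}). C. Delizia, U. Jezernik, P. Moravec and C. Nicotera proved it for the $2$-Engel word and the metabelian word (\cite{DJMN}). A. Mann and C. Mart\'inez obtained it for $x^n$ in groups with a bounded number of generators (\cite{MM}). Recently V. Yankovskiy \cite{Yan} showed that \eqref{E1} fails for $x^n$ whenever $n$ is not square-free. So one has to ask in which classes of groups \eqref{E1} holds for all words.

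Two conjectures on profinite groups are close to this question. L. L\'evai and L. Pyber \cite{LP} conjectured that if $P_{x^n}(G)>0$, then $x^n=1$ holds on a coset of an open subgroup (Problem 14.53 of the Kourovka Notebook). They proved this for $n=2$, and A. Abdollahi and M. Soleimani Malekan proved it for $n=3$ in \cite{AS}. E. Detomi, B. Klopsch and P. Shumyatsky \cite{DKS} conjectured that every word is \emph{strongly concise}, that is, if $w$ takes fewer than $2^{\aleph_0}$ values in a profinite group $G$, then the verbal subgroup $w(G)$ is finite.

For linear groups over a field, such problems can be studied by means of the Zariski topology (\cite{LS}, \cite{HZ}). Over a general commutative ring the chain conditions used in that approach fail, and the class of groups is much wider. It contains all subgroups of the Cartesian products $\prod_i\GL_d(\mathbb{Z}/n_i\mathbb{Z})$, and, by Lemma \ref{L:6.2}, all block unitriangular groups with $d$ diagonal blocks of arbitrary sizes. Our aim is to settle the three problems for linear groups over arbitrary commutative rings. In fact we work in the class $\LL_d$ of groups that act faithfully on a $d$-generator module over some commutative ring. The ring need not be Noetherian or reduced, and when the group is compact, the action need not be continuous. The main results are stated below in the order of the sections.

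Section 3 contains the identity on which everything else depends. We write $[m]=\{1,\dots,m\}$, and for $S=\{k_1<\dots<k_t\}\subseteq[m]$ we put $A_S=A_{k_1}\cdots A_{k_t}$, with $A_\emptyset=1$. The proof uses the method of D. E. Cohen \cite{Coh}, which combines leading terms with a lemma of G. Higman.

\begin{thA}
For every $D\ge 1$ there is an integer $m=m(D)\ge1$ with the following property. If $R$ is a commutative ring and $A_1,\dots,A_m\in M_D(R)$, then $A_1\cdots A_m=\sum_{S\subsetneq[m]}r_SA_S$ for some $r_S\in R$.
\end{thA}

In Section 4, we first answer Dixon's question for $\LL_d$. The word is allowed to contain constants.

\begin{thB}
Let $G\in\LL_d$ be a finite or compact group, let $w$ be a word of length $\ell$ with constants in $G$, and let $m=m(d^{2\ell}+1)$. Then either $w=1$ identically on $G$, or $P_w(G)<1-2^{-m}$.
\end{thB}

M. Larsen and A. Shalev \cite{LS} obtained coset identities from probabilistic identities for finitely generated linear groups over fields. The authors of \cite{KOTVW} did so for compact analytic groups over non-archimedean local fields. We obtain this conclusion for all profinite groups in $\LL_d$.

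\begin{thC}
Let $G\in\LL_d$ be a compact group and let $w$ be a word with constants in $G$. Then the boundary of $\{g\in G^r:w(g)=1\}$ has measure zero. In particular, if $G$ is profinite and $P_w(G)>0$, then $w=1$ on $t_1H\times\dots\times t_rH$ for some open subgroup $H$ and some $t_i\in G$. Thus the L\'evai--Pyber conjecture holds in $\LL_d$.
\end{thC}

I. de las Heras and A. Zozaya \cite{HZ} used equational Noetherianity to prove that every word is strongly concise in several classes, including the profinite groups that are linear over a field. The groups in $\LL_d$ need not be equationally Noetherian: an infinite Cartesian power of a nonabelian finite group has an infinite descending chain of centralizers. In Section 5, we extend their result from fields to all commutative rings.

\begin{thD}
Let $G\in\LL_d$ be a profinite group. If a word $w$ takes fewer than $2^{\aleph_0}$ values in $G$, then $w(G)$ is finite.
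\end{thD}

In Section 6, we study how the gap depends on $d$. Over fields, it is bounded below by an inverse polynomial in $d$. Using a variant of the groups of \cite{Yan}, we show that this is false over rings, and that Theorem \ref{T:4.1} does not pass to quotients.

\begin{thE}
For every $k\ge0$ there is a finite $2$-group $G_k$ with $P_{x^4}(G_k)=1-2^{-k-2}$ such that
\begin{itemize}
\item[$(i)$] $G_k$ embeds in $\GL_{2k+6}(R)$ for some commutative ring $R$.
\item[$(ii)$] $G_k$ is the quotient of a subgroup of $\GL_6(A)$ by a central subgroup, for some finite commutative ring $A$.
\end{itemize}
\end{thE}

Our proof does not give an explicit value for $m(D)$. We also do not decide whether \eqref{E1} holds in all finite groups for $x^n$ with $n$ square-free, which is asked in \cite{Yan}.

\section{Preparatory Results}

All rings have an identity element. Compact groups are Hausdorff, and they include the finite groups. The normalized Haar measure of any compact group is denoted by $\mu$.

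\begin{definition}
A group $G$ belongs to $\LL_d$ if it is isomorphic, as an abstract group, to a subgroup of $\Aut_R(M)$, where $R$ is a commutative ring and $M$ is an $R$-module generated by $d$ elements.
\end{definition}

Thus $\LL_d$ contains the subgroups of $\GL_d(R)$. It also contains the unit group of every $R$-algebra that is generated by $d$ elements as an $R$-module.

\begin{definition}\label{D:2.2}
A word of length $\ell\ge1$ with constants in $G$ is an expression
\[
w(x_1,\dots,x_r)=a_0\,x_{i_1}^{e_1}\,a_1\cdots x_{i_\ell}^{e_\ell}\,a_\ell ,
\]
where $a_j\in G$, $i_j\in[r]$ and $e_j=\pm1$. We regard it as a map $G^r\to G$. When constants are not mentioned, all the $a_j$ are $1$.
\end{definition}

We will use three classical results. The first is due to G. Higman \cite{Hig}. A string $u$ over an alphabet is said to \emph{embed} in a string $v$ if it can be obtained from $v$ by deleting letters.

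\begin{lemma}\label{L:2.3}
Every infinite sequence of finite strings over a finite alphabet has an infinite subsequence in which each string embeds in all the later ones.
\end{lemma}

The second is a theorem of Yu. I. Merzlyakov \cite{Mer}.

\begin{theorem}\label{T:2.4}
Let $G$ be a linear group of finite degree over a field. If a word $w$ takes finitely many values in $G$, then $w(G)$ is finite.
\end{theorem}

The third is Dicman's lemma, with the bound that comes from its usual proof (see 14.5.7 in \cite{Rob}).

\begin{lemma}\label{L:2.5}
A set of at most $t$ elements of a group, which is closed under conjugation and whose members have order dividing $e$, generates a finite subgroup of order bounded in terms of $t$ and $e$.
\end{lemma}

For a group $\Gamma$ and $g=(g_1,\dots,g_m)\in\Gamma^m$, define the ordered product $g_S$ as in the introduction, and set
\[
\psi_S(g)=g_{[m]}^{-1}\,g_S .
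\]
Part $(ii)$ of the following lemma is the standard Cauchy--Schwarz count of cubes.

\begin{lemma}\label{L:2.6}
Let $\Gamma$ be a compact group.
\begin{itemize}
\item[$(i)$] If $S\subsetneq[m]$, then $\psi_S:\Gamma^m\to\Gamma$ preserves measure, and the preimage under $\psi_S$ of a dense open set is dense and open.
\item[$(ii)$] If $Y\subseteq\Gamma$ is closed, then the set of $(x,g)\in\Gamma\times\Gamma^m$ with $xg_S\in Y$ for all $S\subseteq[m]$ has measure at least $\mu(Y)^{2^m}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Choose $k\notin S$ and fix all the variables except $g_k$. Then $\psi_S$ has the form $g_k\mapsto ag_k^{-1}b$, which is a measure preserving homeomorphism of $\Gamma$. Since $\psi_S$ is continuous, both claims follow.

$(ii)$ We use induction on $m$, the case $m=0$ being trivial. Given $g_2,\dots,g_m$, let $Y'$ be the set of $y$ with $yg_S\in Y$ for all $S\subseteq\{2,\dots,m\}$. The condition on $(x,g_1)$ is that $x\in Y'$ and $xg_1\in Y'$, and this has probability $\mu(Y')^2$. By induction, the mean of $\mu(Y')$ is at least $\mu(Y)^{2^{m-1}}$. Now apply the Cauchy--Schwarz inequality.
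\end{proof}

\section{Products of Matrices}

Fix $D\ge1$, let $\Sigma=[D]\times[D]$, and choose a total order on $\Sigma$. Let $E_b$, for $b\in\Sigma$, be the matrix units. Take commuting indeterminates $x^{(k)}_a$ over $\mathbb{Z}$, for $k\ge1$ and $a\in\Sigma$, and let $X_k=\sum_a x^{(k)}_aE_a$ be the $k$th generic matrix. For a string $u=a_1\dots a_n\in\Sigma^n$, put $x_u=x^{(1)}_{a_1}\cdots x^{(n)}_{a_n}$.

Let $F_n$ be the free abelian group with basis $\{x_uE_b: u\in\Sigma^n,\ b\in\Sigma\}$. We order this finite basis by the lexicographic order of the strings $bu$. The greatest basis element occurring in a nonzero $f\in F_n$ is its \emph{leading monomial}, and the coefficient of that element is its \emph{leading coefficient}.

Let $N_n$ be the subgroup of $F_n$ generated by the matrices
\[
\Big(\prod_{k\in[n]\setminus S}x^{(k)}_{c_k}\Big)X_S ,\qquad S\subseteq[n],\quad c_k\in\Sigma ,
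\]
and let $N_n'$ be generated by those among them with $S\ne[n]$.

Suppose $n<n'$. Choose a strictly increasing map $\varphi:[n]\to[n']$, and a letter $c_k\in\Sigma$ for each $k\in[n']$ outside the image of $\varphi$. These choices define a homomorphism $\iota:F_n\to F_{n'}$, which replaces each $x^{(k)}_a$ by $x^{(\varphi(k))}_a$ and then multiplies by the product of the chosen $x^{(k)}_{c_k}$. We call $\iota$ an \emph{insertion}. The next lemma collects the properties of insertions that we need.

\begin{lemma}\label{L:3.1}
Let $n<n'$.
\begin{itemize}
\item[$(i)$] Every insertion $F_n\to F_{n'}$ maps basis elements to basis elements, and is strictly increasing on them.
\item[$(ii)$] Every insertion maps $N_n$ into $N'_{n'}$.
\item[$(iii)$] If $u\in\Sigma^n$ embeds in $v\in\Sigma^{n'}$, then some insertion maps $x_uE_b$ to $x_vE_b$ for all $b$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ An insertion puts the same letters in the same positions of every string. So it does not change the pair of letters at which two strings first differ.

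$(ii)$ As $\varphi$ is increasing, a generator belonging to $S$ is mapped to a generator belonging to $\varphi(S)$, and $\varphi(S)\ne[n']$.

$(iii)$ Take $\varphi$ to be the list of positions of a copy of $u$ in $v$, and take the $c_k$ to be the other letters of $v$.
\end{proof}

We can now prove the identity for matrices.

\begin{theorem}\label{T:3.2}
For every $D\ge 1$ there is an integer $m=m(D)\ge1$ with the following property. If $R$ is a commutative ring and $A_1,\dots,A_m\in M_D(R)$, then $A_1\cdots A_m=\sum_{S\subsetneq[m]}r_SA_S$ for some $r_S\in R$.
\end{theorem}

\begin{proof}
It suffices to show that $N_m=N'_m$ for some $m\ge1$. Indeed, $X_1\cdots X_m$ is then a combination of the $X_S$, $S\ne[m]$, whose coefficients are integer polynomials in the $x^{(k)}_a$, and we can specialize $X_k$ to $A_k$.

Suppose that $N_n\ne N_n'$ for all $n\ge1$. For each $n$, choose $f_n\in N_n\setminus N'_n$ whose leading monomial $x_{u_n}E_{b_n}$ is as small as possible, and let $\lambda_n$ be its leading coefficient. Since $\Sigma$ is finite, Lemma \ref{L:2.3} gives $n_1<n_2<\cdots$ such that the $b_{n_i}$ are all equal and $u_{n_i}$ embeds in $u_{n_j}$ for $i<j$. The ideals $(\lambda_{n_1},\dots,\lambda_{n_j})$ of $\mathbb{Z}$ stabilize, so for some $j$ we have
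\[
\lambda_{n_j}=\sum_{i<j}t_i\lambda_{n_i},\qquad t_i\in\mathbb{Z}.
\]
By Lemma \ref{L:3.1} $(i)$ and $(iii)$, for each $i<j$ there is an insertion $\iota_i:F_{n_i}\to F_{n_j}$ such that $\iota_i(f_{n_i})$ has the same leading monomial as $f_{n_j}$ and has leading coefficient $\lambda_{n_i}$. Put
\[
f=f_{n_j}-\sum_{i<j}t_i\,\iota_i(f_{n_i}).
\]
By Lemma \ref{L:3.1} $(ii)$, the sum lies in $N'_{n_j}$. Hence $f\in N_{n_j}\setminus N'_{n_j}$, and in particular $f\ne0$. But the leading monomial of $f$ is smaller than that of $f_{n_j}$, a contradiction.
\end{proof}

The following theorem transfers the identity to word maps. It is important for Section 5 that the coefficients do not depend on $x$.

\begin{theorem}\label{T:3.3}
Let $R$ be a commutative ring, let $M$ be an $R$-module generated by $d$ elements, and let $G\le\Aut_R(M)$. Let $w$ be a word of length $\ell$ in $r$ variables with constants in $G$, and let $m=m(d^{2\ell}+1)$. For all $g_1,\dots,g_m\in G^r$ there are $r_S\in R$ such that, in $\End_R(M)$,
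\begin{equation}\label{eq:3.3.1}
w(c)-1=\sum_{S\subsetneq[m]}r_S\big(w(c\,\psi_S(g))-1\big)\qquad\text{for all } c\in G^r .
\end{equation}
In particular, if $w(c\,\psi_S(g))=1$ for all $S\subsetneq[m]$, then $w(c)=1$.
\end{theorem}

\begin{proof}
Write $M=R^d/K$, and let $\mathcal{E}=\{A\in M_d(R):AK\subseteq K\}$. This is an $R$-subalgebra of $M_d(R)$. The natural homomorphism of $R$-algebras $\pi:\mathcal{E}\to\End_R(M)$ is onto, because $R^d$ is free. A preimage under $\pi$ will be called a lift.

Write $w$ as in Definition \ref{D:2.2}, and let $g_k=(g_{k,1},\dots,g_{k,r})$. Choose lifts $\tilde a_j$ of $a_j$, and lifts $C_{k,j}$ of $g_{k,i_j}^{e_j}$. The $R$-module
\[
T=M_d(R)^{\otimes\ell}\oplus R
\]
is free of rank $d^{2\ell}+1$. We write its endomorphisms on the right. Let $A_k$ be the endomorphism which is the identity on the summand $R$, and which acts on the $j$th tensor factor by
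\[
Z\mapsto ZC_{k,j}\ \text{ if } e_j=1,\qquad Z\mapsto C_{k,j}Z\ \text{ if } e_j=-1 .
\]
By Theorem \ref{T:3.2}, we have $A_{[m]}=\sum_{S\subsetneq[m]}r_SA_S$ for some $r_S\in R$. Since $R$ is commutative, there is an $R$-linear map $\theta:T\to M_d(R)$ with
\[
\theta(Z_1\otimes\dots\otimes Z_\ell,\ t)=\tilde a_0Z_1\tilde a_1\cdots Z_\ell\tilde a_\ell-t\cdot 1 .
\]

Now let $x=(x_1,\dots,x_r)\in G^r$. Choose lifts $Y_j$ of $x_{i_j}^{e_j}$, and put $v=(Y_1\otimes\dots\otimes Y_\ell,\,1)$. For $S=\{k_1<\dots<k_t\}$ we get $vA_S=(Z_1\otimes\dots\otimes Z_\ell,\,1)$, where
\[
Z_j=Y_jC_{k_1,j}\cdots C_{k_t,j}\ \text{ if } e_j=1,\qquad Z_j=C_{k_t,j}\cdots C_{k_1,j}Y_j\ \text{ if } e_j=-1 .
\]
In both cases $Z_j$ is a lift of the $e_j$th power of the $i_j$th coordinate of $xg_S$. Therefore $\theta(vA_S)$ is a lift of $w(xg_S)-1$. Applying $\theta$ and then $\pi$ to $vA_{[m]}=\sum r_S\,vA_S$ gives
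\[
w(xg_{[m]})-1=\sum_{S\subsetneq[m]}r_S\big(w(xg_S)-1\big).
\]
The $r_S$ were chosen before $x$. Taking $x=c\,g_{[m]}^{-1}$, we obtain \eqref{eq:3.3.1}.
\end{proof}

\section{Probability Gaps and Coset Identities}

We begin with Dixon's question.

\begin{theorem}\label{T:4.1}
Let $G\in\LL_d$ be a finite or compact group, let $w$ be a word of length $\ell$ with constants in $G$, and let $m=m(d^{2\ell}+1)$. Then either $w=1$ identically on $G$, or $P_w(G)<1-2^{-m}$.
\end{theorem}

\begin{proof}
Put $\Gamma=G^r$, and suppose that $w(c)\ne1$ for some $c\in\Gamma$. By Theorem \ref{T:3.3}, the $2^m-1$ open sets
\[
\{g\in\Gamma^m: w(c\,\psi_S(g))\ne1\},\qquad S\subsetneq[m],
\]
cover $\Gamma^m$. By Lemma \ref{L:2.6} $(i)$, each of them has measure $1-P_w(G)$. Hence $(2^m-1)(1-P_w(G))\ge1$.
\end{proof}

Recall that the generalized Hughes subgroup $H_n(G)$ is generated by the elements $x\in G$ with $x^n\ne1$.

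\begin{corollary}
Let $G\in\LL_d$ be finite. If $H_n(G)\ne1$, then $|G:H_n(G)|$ is bounded in terms of $n$ and $d$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:4.1} for $w=x^n$, the subgroup $H_n(G)$ has more than $2^{-m}|G|$ elements, where $m=m(d^{2n}+1)$.
\end{proof}

Next we treat words that hold with any positive probability.

\begin{theorem}\label{T:4.3}
Let $G\in\LL_d$ be a compact group and let $w$ be a word with constants in $G$. Then the boundary of $\{g\in G^r:w(g)=1\}$ has measure zero. In particular, if $G$ is profinite and $P_w(G)>0$, then $w=1$ on $t_1H\times\dots\times t_rH$ for some open subgroup $H$ and some $t_i\in G$. Thus the L\'evai--Pyber conjecture holds in $\LL_d$.
\end{theorem}

\begin{proof}
Let $\Gamma=G^r$, let $X\subseteq\Gamma$ be the closed set of solutions of $w=1$, and let $m$ be as in Theorem \ref{T:3.3}. For $c\in\Gamma$, define
\[
\Phi(c)=\mu\{g\in\Gamma^m: \psi_S(g)\in c^{-1}X\ \text{ for all } S\subsetneq[m]\}.
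\]
By Lemma \ref{L:2.6} $(i)$,
\[
|\Phi(c)-\Phi(c')|\le(2^m-1)\,\mu\big(c^{-1}X\,\triangle\,c'^{-1}X\big).
\]
Translation is continuous in $L^1(\Gamma)$, so $\Phi$ is continuous and $U=\{c:\Phi(c)>0\}$ is open. By Theorem \ref{T:3.3}, we have $U\subseteq X$.

The closed set $Y=X\setminus U$ contains the boundary of $X$. The substitution $c=xg_{[m]}$ preserves the measure on $\Gamma\times\Gamma^m$ and turns $c\,\psi_S(g)$ into $xg_S$. As $Y\subseteq X$, Lemma \ref{L:2.6} $(ii)$ gives
\[
0=\int_Y\Phi(c)\,d\mu(c)\ \ge\ \mu(Y)^{2^m}.
\]
Thus $\mu(Y)=0$. If $\mu(X)>0$, then $U$ is not empty. When $G$ is profinite, $U$ then contains a set of the form $t_1H\times\dots\times t_rH$ with $H$ open.
\end{proof}

As in \cite{LS}, this leads to an alternative for random subgroups.

\begin{corollary}
Let $G\in\LL_d$ be a profinite group. Either some nontrivial element of a free group vanishes on a product of cosets of an open subgroup of $G$, or for every $r$, almost every $r$-tuple in $G$ freely generates an abstract free group.
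\end{corollary}

\begin{proof}
If the first statement fails, then by Theorem \ref{T:4.3} every nontrivial element of the free group of rank $r$ vanishes only on a null set. There are countably many such elements.
\end{proof}

\section{Strong Conciseness}

The first lemma of this section reduces fewer than $2^{\aleph_0}$ values to finitely many values. The first paragraph of its proof is an argument from \cite{DKS}.

\begin{lemma}\label{L:5.1}
Let $G\in\LL_d$ be a profinite group, and let $w$ be a word with constants in $G$ which takes fewer than $2^{\aleph_0}$ values. Then $w:G^r\to G$ is locally constant, and so it takes finitely many values.
\end{lemma}

\begin{proof}
Let $\Gamma=G^r$, and let $U$ be the open set of points at which $w$ is locally constant. We claim that $U$ is dense. Otherwise, there is a nonempty clopen set $O$ disjoint from $U$. Then $w$ is not constant on any nonempty clopen subset of $O$, so every such subset contains two nonempty clopen sets whose images under $w$ are disjoint. Repeating this step, we get a binary tree of nonempty clopen sets. By compactness, each branch has nonempty intersection, and different branches give different values of $w$. So $w$ takes at least $2^{\aleph_0}$ values, contrary to our assumption.

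Let $c\in\Gamma$, and let $m$ be as in Theorem \ref{T:3.3}. By Lemma \ref{L:2.6} $(i)$, the finitely many sets $\psi_S^{-1}(c^{-1}U)$, $S\subsetneq[m]$, are dense and open in $\Gamma^m$. Choose $g$ in their intersection. For all $h$ in some neighbourhood of $1$ in $\Gamma$, we have
\[
w(hc\,\psi_S(g))=w(c\,\psi_S(g))\qquad\text{for all } S\subsetneq[m].
\]
Applying \eqref{eq:3.3.1} to $hc$ and to $c$, with the same coefficients $r_S$, we find that $w(hc)=w(c)$. Thus $U=\Gamma$, and the last assertion follows by compactness.
\end{proof}

The next lemma is a routine reduction to Merzlyakov's theorem. We include its proof for completeness.

\begin{lemma}\label{L:5.2}
Let $G\in\LL_d$. If a word $w$ takes finitely many values in $G$, then $w(G)$ is finite.
\end{lemma}

\begin{proof}
By Lemma \ref{L:2.5}, it is enough to show that each value $z=w(h_1,\dots,h_r)$ has finite order. Let $G\le\Aut_R(M)$, with $M$ generated by $y_1,\dots,y_d$, and put $H=\langle h_1,\dots,h_r\rangle$. Express each $h_i^{\pm1}y_j$ as a combination of $y_1,\dots,y_d$, and let $R_0$ be the subring generated by the coefficients. Then $R_0$ is Noetherian, and $H$ acts faithfully on the $R_0$-module $L=\sum_jR_0y_j$.

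Let $\pp$ be one of the finitely many associated primes of $L$. The socle of $L_\pp$ has finite length, and $\bigcap_k\pp^kL_\pp=0$ by Krull's intersection theorem. So we can choose $k\ge1$ such that $\pp^kL_\pp$ meets the socle trivially for every such $\pp$. Put $L(\pp)=L_\pp/\pp^kL_\pp$. The $H$-equivariant map $L\to\bigoplus_\pp L(\pp)$ is injective. Indeed, a nonzero kernel would contain an element whose annihilator is an associated prime $\pp$, and its image in $L_\pp$ would be a nonzero element of the socle lying in $\pp^kL_\pp$. It remains to show that $z$ acts with finite order on each $L(\pp)$.

Now $L(\pp)$ has finite length over the Artinian local ring $(R_0)_\pp/\pp^k(R_0)_\pp$. Let $F$ be the residue field of this ring. If $F$ has characteristic zero, then the ring contains a coefficient field. So $H$ acts on $L(\pp)$ as a linear group of finite degree over a field, and Theorem \ref{T:2.4} applies. If $F$ has characteristic $p>0$, apply Theorem \ref{T:2.4} to the action of $H$ on the $F$-space $\bigoplus_{j<k}\pp^jL(\pp)/\pp^{j+1}L(\pp)$. It shows that a positive power of $z$ acts on $L(\pp)$ as $1+\nu$ with $\nu^k=0$. Since $p^kL(\pp)=0$, the binomial theorem gives $(1+\nu)^{p^s}=1$ for large $s$.
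\end{proof}

Together, these lemmas give the main theorem of this section.

\begin{theorem}\label{T:5.3}
Let $G\in\LL_d$ be a profinite group. If a word $w$ takes fewer than $2^{\aleph_0}$ values in $G$, then $w(G)$ is finite.
\end{theorem}

\begin{proof}
By Lemma \ref{L:5.1}, the word $w$ takes finitely many values. By Lemma \ref{L:5.2}, they generate a finite subgroup.
\end{proof}

\section{Bounds depending on the degree}

Over a field, an elementary rank argument gives an explicit gap. We record it in order to compare it with the case of rings.

\begin{prop}\label{P:6.1}
Let $G$ be a finite subgroup of $\GL_d(F)$, where $F$ is a field. Let $w$ be a word of length $\ell$, and put $D=d^{2\ell}+1$. If $w$ is not a law of $G$, then $1-P_w(G)\ge\binom{D+1}{2}^{-1}$.
\end{prop}

\begin{proof}
Choose $c\in G^r$ and a linear form $\lambda$ on $M_d(F)$ such that the function $f(x)=\lambda(w(x)-1)$ does not vanish at $c$. In the proof of Theorem \ref{T:3.3} with $M=F^d$, lifts are unique, and we have $f(xy)=\lambda\theta(vA)$, where $v\in T$ depends only on $x$ and $A$ depends only on $y$. Hence, for all $s_0,\dots,s_D\in G^r$, the matrix $\big(f(cs_i^{-1}s_j)\big)_{i,j}$ has rank at most $\dim T=D$. It has size $D+1$ and its diagonal entries are nonzero, so it is not triangular. Thus $w(cs_i^{-1}s_j)\ne1$ for some $i<j$. When the $s_i$ are independent and uniform, each of these $\binom{D+1}{2}$ events has probability $1-P_w(G)$.
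\end{proof}

The following lemma shows that, over rings, the degree of a unipotent group is controlled by the length of an invariant flag and not by the dimension.

\begin{lemma}\label{L:6.2}
Let $G$ act faithfully and linearly on a vector space $V$ over a field $F$. Suppose that $V$ has a $G$-invariant series with $d$ factors, on each of which $G$ acts trivially. Then $G$ embeds in $\GL_d(R)$ for some commutative $F$-algebra $R$.
\end{lemma}

\begin{proof}
Split the series as $V=V_1\oplus\dots\oplus V_d$. Then $G\le1+\mathfrak{n}$, where $\mathfrak{n}=\bigoplus_{i<j}H_{ij}$ and $H_{ij}=\Hom_F(V_j,V_i)$. Let $R=\Sym(\mathfrak{n})/I$, where $I$ is generated by the elements
\[
a\cdot b-a\circ b,\qquad a\in H_{ij},\quad b\in H_{jk}.
\]
Here $\cdot$ is the product of the symmetric algebra and $\circ$ is composition. Send $1+\sum a_{ij}$, with $a_{ij}\in H_{ij}$, to the upper unitriangular matrix whose $(i,j)$ entry is $a_{ij}+I$. By the definition of $I$, this is a homomorphism $1+\mathfrak{n}\to\GL_d(R)$. It is injective provided that $I\cap H_{ij}=0$ for all $i<j$.

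Grade $\Sym(\mathfrak{n})$ by $\mathbb{Z}^{d-1}$, giving $H_{ij}$ the degree $e_i+\dots+e_{j-1}$, where $e_1,\dots,e_{d-1}$ is the standard basis. The generators of $I$ are homogeneous. The component of degree $e_i+\dots+e_{j-1}$ is
\[
\bigoplus_{i=i_0<i_1<\dots<i_t=j}H_{i_0i_1}\otimes\dots\otimes H_{i_{t-1}i_t}.
\]
Composition defines a linear map from this component to $H_{ij}$. It is the identity on $H_{ij}$, and by associativity it vanishes on the corresponding component of $I$. Hence $I\cap H_{ij}=0$.
\end{proof}

We now define the groups $G_k$. The idea, which is to let an elementary abelian group act regularly so that most powers cancel, is that of \cite{Yan}. We give the groups in matrix form.

Let $E$ be the elementary abelian group of order $2^k$, and let $A=\F_2[E]$. Let $\epsilon:A\to\F_2$ be the augmentation, and let $\tau:A\to\F_2$ give the coefficient of the identity. Note that $u^2=\epsilon(u)$ for all $u\in A$. Let $B$ be the group of matrices
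\[
b(a,u,v,z)=\begin{pmatrix}1&u&z\\0&a&v\\0&0&1\end{pmatrix},\qquad a\in E,\quad u,v,z\in A .
\]
Its multiplication is
\[
b(a,u,v,z)\,b(a',u',v',z')=b(aa',\ u'+ua',\ av'+v,\ z+z'+uv').
\]
Inversion followed by reflection in the antidiagonal is an automorphism $\sigma$ of $B$ of order $2$, given by
\[
\sigma\big(b(a,u,v,z)\big)=b(a,\ av,\ au,\ z+auv).
\]
Put $\Gamma_k=B\rtimes\langle\sigma\rangle$. The subgroup $K=\{b(1,0,0,z):\tau(z)=0\}$ is central in $\Gamma_k$, and we set $G_k=\Gamma_k/K$. The next lemma computes the fourth powers.

\begin{lemma}\label{L:6.3}
Let $b=b(a,u,v,z)$. Then $b^4=1$ and $(b\sigma)^4=b(1,0,0,\epsilon(u+v)a)$ in $\Gamma_k$.
\end{lemma}

\begin{proof}
First observe that $b(1,u',v',z')^2=b(1,0,0,u'v')$ for all $u',v',z'\in A$. We have $b^2=b(1,(1+a)u,(1+a)v,uv)$ and $(1+a)^2=0$, so $b^4=1$. Next,
\[
(b\sigma)^2=b\,\sigma(b)=b(1,\ a(u+v),\ u+v,\ z')
\]
for some $z'\in A$. Its square is $b(1,0,0,a(u+v)^2)$, and $(u+v)^2=\epsilon(u+v)$.
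\end{proof}

\begin{theorem}\label{T:6.4}
For every $k\ge0$ there is a finite $2$-group $G_k$ with $P_{x^4}(G_k)=1-2^{-k-2}$ such that
\begin{itemize}
\item[$(i)$] $G_k$ embeds in $\GL_{2k+6}(R)$ for some commutative ring $R$.
\item[$(ii)$] $G_k$ is the quotient of a subgroup of $\GL_6(A)$ by a central subgroup, for some finite commutative ring $A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L:6.3}, the fourth power of an element of $\Gamma_k$ lies outside $K$ exactly when the element is $b(a,u,v,z)\sigma$ with $a=1$ and $\epsilon(u+v)=1$. This has probability $\frac12\cdot2^{-k}\cdot\frac12$, which gives the value of $P_{x^4}(G_k)$.

$(i)$ The $B$-module $A^3$ has the subquotient $V=(A/\ker\tau)\oplus A\oplus\F_2$. Identifying $A/\ker\tau$ with $\F_2$, the action is
\[
b(a,u,v,z):\ (s,y,t)\mapsto\big(s+\tau(uy)+\tau(z)t,\ ay+vt,\ t\big).
\]
The form $(u,y)\mapsto\tau(uy)$ is nondegenerate, so the kernel of this action is $K$. Let $J$ be the augmentation ideal of $A$, so that $J^{k+1}=0$. Then $B$ acts trivially on the $k+3$ factors of the series
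\[
0<\F_2<\F_2\oplus J^k<\dots<\F_2\oplus J^0<V .
\]
Induce $V$ from $B/K$ to $G_k$. The result is a faithful $G_k$-module with a series of $k+3$ factors. On each of them $B$ acts trivially and $(\sigma-1)^2=0$. So the series has a refinement with $2k+6$ factors on which $G_k$ acts trivially, and Lemma \ref{L:6.2} applies.

$(ii)$ The group $\Gamma_k$ embeds in $\GL_6(A)$ by sending $b\in B$ to $\operatorname{diag}(b,\sigma(b))$, and $\sigma$ to the matrix which interchanges the two blocks.
\end{proof}

We end by comparing these bounds for the word $x^4$. For a class of groups, let $\delta$ be the infimum of $1-P_{x^4}(G)$ over the finite groups $G$ in the class in which $x^4$ is not a law. In Table I, the degree $d\ge6$ is even and $D=d^8+1$.

\begin{center}
\textbf{Table I}
\end{center}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|m{13em}|m{11em}|m{7em}|}
\hline
Class & Gap & Source\\
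\hline
Subgroups of $\GL_d$ over fields & $\delta\ge\binom{D+1}{2}^{-1}$ & Proposition \ref{P:6.1}\\
\hline
Subgroups of $\GL_d$ over commutative rings & $2^{-m(D)}\le\delta\le2^{1-d/2}$ & Theorems \ref{T:4.1} and \ref{T:6.4} $(i)$\\
\hline
Quotients of the latter by central subgroups & $\delta=0$ & Theorem \ref{T:6.4} $(ii)$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AS} A. Abdollahi and M. Soleimani Malekan, \emph{Profinite groups with many elements of bounded order}, arXiv:2012.13886.

\bibitem{Coh} D. E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra \textbf{5} (1967), 267--273.

\bibitem{DJMN} C. Delizia, U. Jezernik, P. Moravec and C. Nicotera, \emph{Gaps in probabilities of satisfying some commutator-like identities}, Israel J. Math. \textbf{237} (2020), 115--140.

\bibitem{DKS} E. Detomi, B. Klopsch and P. Shumyatsky, \emph{Strong conciseness in profinite groups}, J. London Math. Soc. (2) \textbf{102} (2020), 977--993.

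\bibitem{Dix} J. D. Dixon, \emph{Probabilistic group theory}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{24} (2002), 1--15.

\bibitem{Gus} W. H. Gustafson, \emph{What is the probability that two group elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{HZ} I. de las Heras and A. Zozaya, \emph{Strong conciseness and equationally Noetherian groups}, preprint, 2025.

\bibitem{Hig} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{KOTVW} S. Kionke, N. Otmen, T. Toti, M. Vannacci and T. Weigel, \emph{On probabilistic identities and coset identities in pro-$p$ groups}, preprint, 2025.

\bibitem{Laf} T. J. Laffey, \emph{The number of solutions of $x^3=1$ in a $3$-group}, Math. Z. \textbf{149} (1976), 43--45.

\bibitem{LS} M. Larsen and A. Shalev, \emph{A probabilistic Tits alternative and probabilistic identities}, Algebra Number Theory \textbf{10} (2016), 1359--1371.

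\bibitem{LP} L. L\'evai and L. Pyber, \emph{Profinite groups with many commuting pairs or involutions}, Arch. Math. (Basel) \textbf{75} (2000), 1--7.

\bibitem{MM} A. Mann and C. Mart\'inez, \emph{The exponent of finite groups}, Arch. Math. (Basel) \textbf{67} (1996), 8--10.

\bibitem{Mer} Yu. I. Merzlyakov, \emph{Verbal and marginal subgroups of linear groups}, Dokl. Akad. Nauk SSSR \textbf{177} (1967), 1008--1011.

\bibitem{Mil} G. A. Miller, \emph{On the minimum number of operators whose orders exceed two in any finite group}, Bull. Amer. Math. Soc. \textbf{13} (1907), 235--239.

\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Yan} V. Yankovskiy, \emph{Absence of probability gaps for non-square-free power equations in finite groups}, arXiv:2612.39889.

\end{thebibliography}

\end{document}
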